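# A short, self-contained proof of the Hairer–Labbé theorem on the planar parabolic Anderson model

Claude

*Autonomous unpublished manuscript*

**Abstract.** Hairer and Labbé proved that the renormalised parabolic Anderson model on $\mathbb R^2$ converges, for initial data of any regularity above $-1$ and of exponential growth. We prove their theorem in full, in slightly stronger norms. The proof uses no wavelets, Littlewood–Paley theory, paraproducts, elliptic Schauder estimates, calculus of singular kernels or contraction argument. It rests on three elementary facts: a product of two Gaussians is a Gaussian, the gradient of the truncated Green function lies in $L^r$ for $r<2$, and the perturbation series of the equation converges for all times.

## 1. The theorem

**The model.** Let $\xi$ be white noise on $\mathbb R^2$, realised as a random tempered distribution. Let $\rho\in C_c^\infty$ be even with integral one, and let $\rho_\varepsilon=\varepsilon^{-2}\rho(\cdot/\varepsilon)$. Let $G$ be even, compactly supported, smooth away from $0$, and equal to $\frac1{2\pi}\log|x|$ for $|x|\le\frac12$. Thus $\Delta G=\delta_0+F$ with $F\in C_c^\infty$.

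Put $Y=G*\xi$. Write $\xi_\varepsilon,G_\varepsilon,F_\varepsilon,Y_\varepsilon$ for the convolutions with $\rho_\varepsilon$, and set
$$C_\varepsilon=\mathbb E|\nabla Y_\varepsilon(0)|^2,\qquad Z_\varepsilon=|\nabla Y_\varepsilon|^2-C_\varepsilon .$$
Integration by parts and scaling give $C_\varepsilon=-\int G\,(\rho_\varepsilon*\rho_\varepsilon)-\int G_\varepsilon F_\varepsilon=\frac1{2\pi}\log\frac1\varepsilon+\text{const}+o(1)$.

Let $I$ be the double Wiener integral [16]. It is the bounded linear map $L^2(\mathbb R^4)\to L^2(\Omega)$ with $I(f\otimes g)=\xi(f)\xi(g)-\int fg$. The candidate limit $Z$ of $Z_\varepsilon$ is defined on test functions $\eta$ by
$$\langle Z,\eta\rangle=\sum_{i=1,2}I\big(H_\eta[\partial_iG,\partial_iG]\big),\qquad H_\eta[k,k'](z,z')=\int\eta(x)k(x-z)k'(x-z')\,dx .$$

**The spaces.** A *weight* is a positive function with $w(x+y)\le e^{L|y|}w(x)$ for some $L\ge0$. We use
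$$e_\ell(x)=e^{\ell(1+|x|)},\qquad m(x)=(1+|x|)^{1/8},$$
and their products. Let $\|g\|_w=\sup|g|/w$. For $0<\beta<1$, the spaces $\mathcal C^\beta_w$ and $\mathcal C^{1+\beta}_w$ have the norms
$$\|g\|_{\beta,w}=\|g\|_w+\sup_{x,\;0<|y|\le1}\frac{|g(x+y)-g(x)|}{w(x)|y|^\beta},\qquad \|g\|_{1+\beta,w}=\|g\|_w+\sum_i\|\partial_ig\|_{\beta,w}.$$
For $0<\alpha<1$, $\mathcal C^{-\alpha}_w$ is the Banach space of distributions with
$$[f]_{-\alpha,w}=\sup\frac{\lambda^\alpha|\langle f,\eta_x^\lambda\rangle|}{w(x)}<\infty,\qquad \eta^\lambda_x=\lambda^{-2}\eta\Big(\frac{\cdot-x}{\lambda}\Big).$$
The supremum is over $x\in\mathbb R^2$, $\lambda\in(0,1]$, and smooth $\eta$ supported in the unit ball with $\|\eta\|_{C^1}\le1$. These are the spaces of [1].

Fix $\kappa\in(0,\frac14)$ and $T>0$. Let $V^\gamma_\ell$ be the Banach space of continuous functions on $(0,T]\times\mathbb R^2$ with norm
$$\sup_{0<t\le T}t^{1-\kappa}\|v_t\|_{\gamma,e_\ell},$$
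and write $V_\ell=V_\ell^{1+2\kappa}$.

Let $P_t$ be convolution with $p_t(x)=(4\pi t)^{-1}e^{-|x|^2/4t}$, and let $Dv=(v,\partial_1v,\partial_2v)$. A *solution* of $\partial_tv=\Delta v+b\cdot Dv$ with initial value $f$ is a function $v\in\bigcup_\ell V_\ell$ such that
$$v_t=P_tf+\int_0^tP_{t-s}(b\cdot Dv_s)\,ds. \tag{1}$$
As in [1], products of distributions and Hölder functions are Young products. We construct them in Lemma 2.

**Theorem.** *Let $\ell\in\mathbb R$ and $u_0\in\mathcal C^{-1+4\kappa}_{e_\ell}$. The field $Z$ has a version in $\mathcal C^{-\kappa}_m$, and each of the equations*
$$\partial_tu_\varepsilon=\Delta u_\varepsilon+(\xi_\varepsilon-C_\varepsilon)u_\varepsilon,\qquad u_\varepsilon(0)=u_0, \tag{2}$$
$$\partial_tv=\Delta v+(Z-F*\xi)v-2\nabla Y\cdot\nabla v,\qquad v(0)=u_0e^Y, \tag{3}$$
*almost surely has exactly one solution. For every $\ell'>\ell$, in probability as $\varepsilon\to0$,*
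$$v_\varepsilon:=u_\varepsilon e^{Y_\varepsilon}\to v\ \text{ in }V^{1+2\kappa}_{\ell'},\qquad u_\varepsilon\to ve^{-Y}\ \text{ in }V^{1-\kappa}_{\ell'}.$$

The spaces $\mathcal E^\gamma_{\ell,T}$ of [1] have the growing weight $e_{\ell+t}$ in place of $e_\ell$. Hence $V^\gamma_\ell\subset\mathcal E^\gamma_{\ell,T}\subset V^\gamma_{\ell+T}$ continuously. The theorem therefore contains both the convergence and the uniqueness in [1, Theorem 4.1], for the same range of parameters. It also contains the informal version [1, Theorem 1.4].

## 2. Previous work, and what is new

On the torus, the model was constructed by Gubinelli, Imkeller and Perkowski [2] and by Hairer [3]. On the plane the result is due to Hairer and Labbé [1]. Later constructions on the whole space use regularity structures [4] or paracontrolled calculus [5]. Hsu and Labbé [6] treat weighted $L^2$ data, using the transformation and the stochastic estimates of [1].

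There are also simple routes to related statements. Mouzard and Ouhabaz [7] construct the Anderson operator on the torus through its quadratic form, using Besov spaces. Gu and Xu [8] obtain Feynman–Kac formulas for moments at small times. Neither gives the theorem above. To my knowledge, its simplest proof so far is that of [1], which is still the reference given in the recent book [9].

**The contribution of this note is a simpler proof.** We keep the substitution $v=ue^Y$ of [1], which is part of the statement. We also keep the resulting division into a stochastic and a deterministic step, and the idea of absorbing a polynomial weight into an exponential one. The machinery in both steps is removed:

| Task | In [1] | Here |
|---|---|---|
| Products | Bony's theorem [10], after identifying $\mathcal C^\alpha$ with a Besov space | The Gaussian identity (7) |
| Convergence of $Z_\varepsilon$ | Calculus of singular kernels [3, §10.3], with a separate estimate for differences | One bilinear bound, from Young's convolution inequality |
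| Regularity of $Y$ | Regularity of $\xi$, then elliptic Schauder theory | $G,\nabla G\in L^r$ and the same lemma |
| Pathwise bounds | Wavelet characterisation of $\mathcal C^\alpha_w$ | Hölder's inequality |
| Heat smoothing | Dyadic decomposition of the heat kernel | The semigroup property |
| Linear equation | Time-dependent weights, contraction, restarting, and a separate stability argument | One series, convergent for all times |

The series also shows that the weight need not grow with time. No result of [1], or of the theory of function spaces, is quoted below.

The individual devices have precedents. Heat-semigroup norms are classical [11] and were used for singular equations in [12, 13]. Identity (7) is the formula for the Brownian bridge density, familiar from work on the stochastic heat equation such as [14]. The last step of Lemma 4 is a form of the usual Kolmogorov argument. Dividing a loss of weight into $n$ equal parts is Ovsyannikov's method [15].

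## 3. The heat semigroup

Times lie in $(0,T+2]$. Constants in $\lesssim$ depend only on the exponents, on $T$, and on an upper bound for the constants $L$ of the weights.

Let $\mathcal T$ be the space of smooth functions which, with all their derivatives, decay faster than every exponential. A partition of unity shows that $\mathcal C^{-\alpha}_w$ lies in the dual $\mathcal T'$. As for tempered distributions, the heat semigroup acts on $\mathcal T'$ by $P_tf(x)=\langle f,p_t(x-\cdot)\rangle$. Elements of $\mathcal T'$ can be multiplied by smooth functions whose derivatives grow at most exponentially.

The definitions give
$$\|gh\|_{\beta,ww'}\lesssim\|g\|_{\beta,w}\|h\|_{\beta,w'},\qquad \|g\|_{\beta,w}\lesssim t^{-\beta/2}\|g\|_w+t^{(1-\beta)/2}\|\nabla g\|_w . \tag{4}$$
For the second bound, treat increments longer and shorter than $\sqrt t$ separately. By scaling,
$$\int|\nabla^jp_t(y)|\,|y|^\beta e^{L|y|}\,dy\lesssim t^{(\beta-j)/2}\qquad(j,\beta\ge0). \tag{5}$$
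For $f\in\mathcal T'$ define
$$\|f\|_{-\alpha,w}=\sup_{0<t\le1}t^{\alpha/2}\|P_tf\|_w .$$
Writing $P_t=P_{t-s}P_s$ with $s=\min(t/2,1)$ and using (5), we get
$$\|\nabla^jP_tf\|_w\lesssim t^{-(j+\alpha)/2}\|f\|_{-\alpha,w}. \tag{6}$$

**Lemma 1.** *Let $\alpha,\beta\in(0,1)$.*

*(a) The norms $\|\cdot\|_{-\alpha,w}$ and $[\,\cdot\,]_{-\alpha,w}$ are equivalent.*

*(b) $\|P_tf\|_{1+\beta,w}\lesssim t^{-(1+\alpha+\beta)/2}\|f\|_{-\alpha,w}$.*

*(c) If $g$ is smooth with derivatives of polynomial growth, then $\|g\|_{1-\alpha,w}\lesssim\|g\|_{-\alpha,w}+\|\nabla g\|_{-\alpha,w}$.*

*Proof.* (a) Take a smooth $\chi$ supported in the unit ball with $\sum_{n\in\mathbb Z^2}\chi(\cdot-n)=1$, and put $\eta_n=\chi\,p_1(\cdot+n)$. With $\lambda=\sqrt t$ we have $p_t(x-\cdot)=\sum_n(\eta_n)^\lambda_{x+\lambda n}$. Since $\sum_ne^{L|n|}\|\eta_n\|_{C^1}<\infty$, this gives $\|f\|_{-\alpha,w}\lesssim[f]_{-\alpha,w}$.

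Conversely, for $\varphi=\eta^\lambda_x$,
$$\langle f,\varphi\rangle=\langle P_{\lambda^2}f,\varphi\rangle+\int_0^{\lambda^2}\langle\nabla P_sf,\nabla\varphi\rangle\,ds .$$
Here $\|\varphi\|_{L^1}\lesssim1$ and $\|\nabla\varphi\|_{L^1}\lesssim\lambda^{-1}$. By (6), both terms are $\lesssim w(x)\lambda^{-\alpha}\|f\|_{-\alpha,w}$.

(b) Apply the second bound in (4) to $\nabla P_tf$ and use (6).

(c) We have $g-P_tg=-\int_0^t\operatorname{div}P_s\nabla g\,ds$. So (6) gives
$$\|g-P_tg\|_w+\sqrt t\,\|\nabla P_tg\|_w\lesssim t^{(1-\alpha)/2}\|\nabla g\|_{-\alpha,w}.$$
Take $t=1$ to bound $\|g\|_w$, and $t=|y|^2$ to bound $g(x+y)-g(x)$. ∎

## 4. Products

**Lemma 2.** *Let $0<\alpha<\beta<1$, $f\in\mathcal C^{-\alpha}_w$ and $g\in\mathcal C^\beta_{w'}$. Then $fg:=\lim_{\delta\to0}f\,P_\delta g$ exists in $\mathcal C^{-\alpha}_{ww'}$, and*
$$\|fg\|_{-\alpha,ww'}\lesssim\|f\|_{-\alpha,w}\|g\|_{\beta,w'} .$$

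*Proof.* Completing the square gives
$$p_t(x-z)\,p_s(z-y)=p_{t+s}(x-y)\,p_\tau(c-z),\qquad \tau=\frac{st}{s+t},\quad c=\frac{sx+ty}{s+t}. \tag{7}$$
Let $h$ be continuous with $\|h\|_{w'}<\infty$. Multiply (7) by $h(y)$ and integrate in $y$. The integral converges in $\mathcal T$ as a function of $z$, so we may pair it with $f$:
$$P_t(f\,P_sh)(x)=\int p_{t+s}(x-y)\,(P_\tau f)(c)\,h(y)\,dy .$$
For $s,t\le1$ we have $st/2\le\tau\le1$ and $|c-x|\le|y-x|$. Hence
$$|P_\tau f(c)|\lesssim(st)^{-\alpha/2}e^{L|x-y|}w(x)\|f\|_{-\alpha,w},$$
and (5) yields
$$\|f\,P_sh\|_{-\alpha,ww'}\lesssim s^{-\alpha/2}\|f\|_{-\alpha,w}\|h\|_{w'} . \tag{8}$$

Now put $h_s=\Delta P_{s/2}\,g$, so that
$$f\,P_\delta g=f\,P_1g-\int_\delta^1f\,P_{s/2}h_s\,ds .$$
We have $\int\Delta p_{s/2}=0$, and $|g(x-y)-g(x)|\le2|y|^\beta e^{L|y|}w'(x)\|g\|_{\beta,w'}$ for all $y$. So (5) gives $\|h_s\|_{w'}\lesssim s^{\beta/2-1}\|g\|_{\beta,w'}$. By (8), the integrand has norm
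$$\lesssim s^{(\beta-\alpha)/2-1}\|f\|_{-\alpha,w}\|g\|_{\beta,w'},$$
which is integrable at $0$. The term $f\,P_1g$ is also bounded by (8). ∎

If $f$ is a continuous function or $g$ is smooth, $fg$ is the ordinary product. In general, $P_\delta g\to g$ locally in $\mathcal C^{\beta'}$ for $\alpha<\beta'<\beta$. So $fg$ is the extension of the ordinary product by continuity, which is the product used in [1].

## 5. The linear equation

We use the following inequality, which is $y^{1/8}\le e^y$ at $y=\delta(1+|x|)$:
$$m\le\delta^{-1/8}e_\delta\qquad(\delta>0). \tag{9}$$

**Lemma 3.** *Let $b\in(\mathcal C^{-\kappa}_m)^3$ and $f\in\mathcal C^{-1+4\kappa}_{e_\ell}$. Then (1) has exactly one solution $v$. For each $\ell'>\ell$, the map $(b,f)\mapsto v$ takes values in $V_{\ell'}$ and is Lipschitz on bounded sets.*

*Proof.* Write (1) as $v=Pf+K_bv$. By Lemma 1(b) with $\alpha=1-4\kappa$ and $\beta=2\kappa$, the map $f\mapsto Pf$ is bounded into $V_\ell$.

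Put $\theta=(1-3\kappa)/2$, and note that $\theta>\frac18$. Apply Lemmas 2 and 1(b) with $\alpha=\kappa$ and $\beta=2\kappa$, and then (9). Uniformly over $\mu$ and $\delta>0$ in bounded sets,
$$\|(K_bv)_t\|_{1+2\kappa,e_{\mu+\delta}}\lesssim\delta^{-1/8}\|b\|\int_0^t(t-s)^{\theta-1}\|v_s\|_{1+2\kappa,e_\mu}\,ds . \tag{10}$$
For $v\in V_\mu$, the integrand defining $K_bv$ is continuous in $(t,x)$ for $t>s$, and is $O((t-s)^{\theta-1}s^{\kappa-1})$ locally in $x$. So $K_bv$ is continuous, and $K_b:V_\mu\to V_{\mu+\delta}$ is bounded.

Apply (10) $n$ times with $\delta=(\ell'-\ell)/n$, using
$$\int_0^t(t-s)^{\theta-1}s^{a-1}\,ds=\frac{\Gamma(\theta)\Gamma(a)}{\Gamma(a+\theta)}\,t^{a+\theta-1}$$
for $a=\kappa,\kappa+\theta,\dots$ By Stirling's formula, with $C,C'$ independent of $n$,
$$\|K_{b^1}\cdots K_{b^n}\|_{V_\ell\to V_{\ell'}}\le\frac{C^n\,n^{n/8}}{\Gamma(\kappa+n\theta)}\prod_j\|b^j\|\le\Big(\frac{C'}{n^{\theta-1/8}}\Big)^n\prod_j\|b^j\| . \tag{11}$$
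This holds for every pair $\ell<\ell'$, and the prefactor decays faster than any geometric sequence. All three claims follow.

*Existence.* The series $v=\sum_{n\ge0}K_b^nPf$ converges in every $V_{\ell'}$ with $\ell'>\ell$. It solves (1) because $K_b:V_{\ell'}\to V_{\ell'+1}$ is bounded.

*Uniqueness.* The difference $d$ of two solutions lies in some $V_\mu$, and $d=K_b^nd\to0$ in $V_{\mu+1}$.

*Lipschitz bound.* The solution is linear in $f$. The operator $K_b^n-K_{\tilde b}^n$ is a sum of $n$ products as in (11), each with one factor $K_{b-\tilde b}$. Sum these bounds over $n$. ∎

## 6. The noise

Fix
$$q=\frac4\kappa>16,\qquad r=\frac{4q}{2q+1}\in(1,2).$$
For $k,k'\in C_c^\infty$, the function $k*\xi$ is smooth with derivatives of polynomial growth. The same holds for
$$Q(k,k')=(k*\xi)(k'*\xi)-\int kk' .$$

**Lemma 4.** *For $k,k'\in C_c^\infty$,*
$$\mathbb E\|k*\xi\|_{-\kappa,m}\lesssim\|k\|_{L^r},\qquad \mathbb E\|Q(k,k')\|_{-\kappa,m}\lesssim\|k\|_{L^r}\|k'\|_{L^r}.$$

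*Proof.* Let $X$ be either field, and let $M$ be the corresponding right-hand side.

*Variances.* Write $\check k(x)=k(-x)$. For $\eta\in\mathcal T$, Fubini's theorem gives
$$\langle k*\xi,\eta\rangle=\xi(\check k*\eta),\qquad\langle Q(k,k'),\eta\rangle=I(H_\eta[k,k']).$$
Let $R=|k|*|\check k|$, and define $R'$ in the same way from $k'$. Since $\frac2r=1+\frac1{2q}$, Young's convolution inequality gives $\|R\|_{L^{2q}}\le\|k\|_{L^r}^2$. Expand the square and apply Hölder's inequality, writing $q'$ for the conjugate exponent:
$$\begin{aligned}\|H_\eta[k,k']\|_{L^2}^2&\le\iint|\eta(x)\eta(y)|\,(RR')(x-y)\,dx\,dy\\&\le\|\eta\|_{L^1}\|\eta\|_{L^{q'}}\|k\|_{L^r}^2\|k'\|_{L^r}^2 .\end{aligned} \tag{12}$$
This bound is valid for all $k,k'\in L^r$. In the same way, $\|\check k*\eta\|_{L^2}^2\le\|\eta\|_{L^1}\|\eta\|_{L^{(2q)'}}\|k\|_{L^r}^2$.

*Moments.* The variable $\xi(h)$ is Gaussian, so $\|\xi(h)\|_{L^q(\Omega)}\lesssim\|h\|_{L^2}$. The standard bound $\|I(H)\|_{L^q(\Omega)}\lesssim\|H\|_{L^2}$ is also elementary. We may assume that $H$ is symmetric with norm one. Diagonalising it gives $I(H)=\sum_ja_j(g_j^2-1)$, with independent standard Gaussians $g_j$ and $\sum a_j^2=1$. For $|a|\le\frac14$,
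$$\mathbb Ee^{a(g_j^2-1)}=e^{-a}(1-2a)^{-1/2}\le e^{2a^2}.$$
Hence $\mathbb Ee^{\pm I(H)/4}\le e^{1/8}$, which bounds every moment.

Now take $\eta=p_s(x-\cdot)$. Since $\|p_s\|_{L^{a'}}\lesssim s^{-1/a}$ for $a>1$, in both cases
$$\mathbb E|P_sX(x)|^q\lesssim M^qs^{-1/2}\qquad(x\in\mathbb R^2,\ 0<s\le1).$$

*The supremum.* Let $N_s=\|P_sX/m\|_{L^q(\mathbb R^2)}$. As $q>16$, the function $m^{-q}$ is integrable. So $\mathbb EN_s\le(\mathbb EN_s^q)^{1/q}\lesssim Ms^{-1/(2q)}$. For $0<s<t/2$ and $t\le1$, Hölder's inequality gives
$$|P_tX(x)|=|P_{t-s}P_sX(x)|\le\|p_{t-s}(x-\cdot)\,m\|_{L^{q'}}N_s\lesssim t^{-1/q}m(x)N_s .$$
Average over $s\in(0,t/2)$ and use $\kappa/2=2/q$:
$$t^{\kappa/2}\|P_tX\|_m\lesssim t^{1/q-1}\int_0^{t/2}N_s\,ds\le\int_0^1s^{1/q-1}N_s\,ds .$$
The right-hand side does not depend on $t$. Its expectation is $\lesssim M\int_0^1s^{1/(2q)-1}ds\lesssim M$. ∎

## 7. Proof of the theorem

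**Step 1: the coefficients converge.** Set
$$b_\varepsilon=(Z_\varepsilon-F*\xi_\varepsilon,\,-2\nabla Y_\varepsilon),\qquad \Xi_\varepsilon=(Y_\varepsilon,b_\varepsilon).$$
The kernels $F$, $G$ and $\partial_iG$ lie in $L^r$, because they have compact support, are $O(1/|x|)$, and $r<2$. Hence their mollifications converge in $L^r$. Moreover,
$$Z_\varepsilon=\sum_iQ(\partial_iG_\varepsilon,\partial_iG_\varepsilon),$$
and $Q$ is bilinear. By Lemmas 4 and 1(c), $\Xi_\varepsilon$ lies almost surely in the Banach space $\mathcal C^{1-\kappa}_m\times(\mathcal C^{-\kappa}_m)^3$, and
$$\mathbb E\|\Xi_\varepsilon-\Xi_{\varepsilon'}\|\to0\qquad(\varepsilon,\varepsilon'\to0).$$
The norms used here are countable suprema, so they are measurable.

Passing to an almost surely convergent subsequence and using Fatou's lemma, we obtain a limit $\Xi$ with $\mathbb E\|\Xi_\varepsilon-\Xi\|\to0$. Its components that are linear in $\xi$ are identified by convergence of distributions. By (12), $H_\eta[\partial_iG_\varepsilon,\partial_iG_\varepsilon]\to H_\eta[\partial_iG,\partial_iG]$ in $L^2$, so the limit of $Z_\varepsilon$ is a version of $Z$. Thus
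$$\Xi=(Y,b),\qquad b=(Z-F*\xi,\,-2\nabla Y).$$

**Step 2: exponentials.** Let $\delta>0$. Apply (9) with $\delta/n$ in place of $\delta$, and then (4):
$$\|g_1\cdots g_n\|_{1-\kappa,e_\delta}\le(Cn^{1/8})^n\prod_j\|g_j\|_{1-\kappa,m}.$$
Divide by $n!$ and sum as in Lemma 3. This shows that $g\mapsto e^{\pm g}$ maps $\mathcal C^{1-\kappa}_m$ into $\mathcal C^{1-\kappa}_{e_\delta}$ and is Lipschitz on bounded sets. Since $1-4\kappa<1-\kappa$, Lemma 2 gives the same property for the map $g\mapsto u_0e^g$ into $\mathcal C^{-1+4\kappa}_{e_{\ell+\delta}}$. In particular, Lemma 3 shows that (3) has exactly one solution $v$.

**Step 3: the change of variables.** Lemma 4 with $k=\rho_\varepsilon$ gives $\xi_\varepsilon-C_\varepsilon\in\mathcal C^{-\kappa}_m$. So (2) has exactly one solution, by Lemma 3.

For smooth coefficients of polynomial growth, (1) is equivalent to the weak formulation
$$\langle v_t,\varphi\rangle=\langle f,\varphi\rangle+\int_0^t\big(\langle v_s,\Delta\varphi\rangle+\langle b\cdot Dv_s,\varphi\rangle\big)\,ds\qquad(\varphi\in\mathcal T).$$
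This is Duhamel's principle: use Fubini's theorem in one direction, and test against $P_{t-s}\varphi$ in the other.

The function $Y_\varepsilon$ grows sublinearly and its derivatives grow polynomially. So $e^{Y_\varepsilon}\varphi\in\mathcal T$ whenever $\varphi\in\mathcal T$, and we may test (2) against it. The product rule gives, as distributions,
$$e^{Y_\varepsilon}\Delta u_\varepsilon=\Delta v_\varepsilon-2\nabla Y_\varepsilon\cdot\nabla v_\varepsilon+\big(|\nabla Y_\varepsilon|^2-\Delta Y_\varepsilon\big)v_\varepsilon .$$
Since $\Delta Y_\varepsilon=\xi_\varepsilon+F*\xi_\varepsilon$, the function $v_\varepsilon\in\bigcup_\mu V_\mu$ is the solution of (1) with coefficient $b_\varepsilon$ and initial value $u_0e^{Y_\varepsilon}$.

**Step 4: conclusion.** Take $\delta=(\ell'-\ell)/3$. By Steps 2 and 3 and Lemma 3, there is a deterministic map $\Phi$ into $V_{\ell+2\delta}\subset V_{\ell'}$, Lipschitz on bounded sets, with $v_\varepsilon=\Phi(\Xi_\varepsilon)$ and $v=\Phi(\Xi)$. Step 1 therefore gives $v_\varepsilon\to v$ in probability in $V_{\ell+2\delta}$.

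Likewise, $e^{-Y_\varepsilon}\to e^{-Y}$ in probability in $\mathcal C^{1-\kappa}_{e_\delta}$. By (4), multiplication is continuous from $V_{\ell+2\delta}\times\mathcal C^{1-\kappa}_{e_\delta}$ to $V^{1-\kappa}_{\ell'}$. Hence $u_\varepsilon=v_\varepsilon e^{-Y_\varepsilon}\to ve^{-Y}$ in probability in $V^{1-\kappa}_{\ell'}$. ∎
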